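\documentclass[oneside]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\re}{Re}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rhonew}{\rho^{\mathrm{new}}}
\newcommand{\wh}{\widehat}

\begin{document}
\frontmatter
\title{The Relativized Alon Conjecture for Galois Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the bound of the relativized Alon conjecture for random Galois covers whose group, $G$, is a symmetric group or any non-abelian finite simple group. The base graph has bounded degree and need not be regular; its girth must exceed a constant times $\log\log\log|G|$, and a constant times the double logarithm of its own size. In particular, over base graphs with $(\log n)^{O(1)}$ vertices, a random cover of degree $n$ satisfies Alon's bound in all nontrivial irreducible representations of $S_n$ at once.

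We prove the same bound in any nontrivial irreducible representation of any compact group, with the dimension in place of $|G|$. In this generality the triple logarithm is optimal.

The main new idea is a ``cavity lemma.'' It shows that restoring one deleted edge, with its independent label, roughly squares the proportion of eigenvalues beyond the Ramanujan bound, at the cost of a tiny change in the threshold.
\end{abstract}
\maketitle

\mainmatter
\setcounter{chapter}{-1}
\chapter{Introduction}

The goal of this article is to bound the new eigenvalues of a random \emph{Galois} cover of a graph, $B$.

A random cover of $B$ of degree $n$ is obtained by labelling the edges of $B$ with independent random permutations. The relativized Alon conjecture \cite{F03} asserts that, with high probability, its new eigenvalues are at most $\rho(\wh B)+\epsilon$ in absolute value, where $\rho(\wh B)$ is the spectral radius of the universal cover. Friedman and Kohler \cite{FK} proved this for regular $B$, and Bordenave and Collins \cite{BC} for all $B$.

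These theorems concern a single representation of $S_n$, of dimension $n-1$. The same labels also define a Galois cover of degree $n!$, whose spectrum involves every representation of $S_n$. A trace method detects an exceptional eigenvalue in dimension $D$ only through walks of length at least a constant times $\log D$. Here this means length $n\log n$, and over a small base graph such walks use each label so often that we know no way to estimate their contribution. We give a method that never counts these walks.

Our base graphs have to grow with $n$, although only like a power of $\log n$. We do not settle the case of a fixed $B$, which includes random Cayley graphs of $S_n$ of fixed degree.

In this chapter we state our results and describe earlier work. Chapter~\ref{ch:terms} gives our terminology and an overview of the proof. Chapter~\ref{ch:one} treats one irreducible representation, and Chapter~\ref{ch:simple} treats all representations of a simple or symmetric group together. Chapter~\ref{ch:further} gives examples and open questions.

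\section{Our Main Results}

Let $B=(V,E)$ be a finite graph and $G$ a compact group. A \emph{random labelling}, $\sigma$, assigns a Haar distributed element $\sigma(x,y)=\sigma(y,x)^{-1}$ of $G$ to each edge $\{x,y\}$, independently for distinct edges. For a unitary representation, $\pi$, of $G$ on a space $\cV$, we define an operator on functions $v\colon V\to\cV$ by
\[
(A_\pi v)(x)=\sum_{y\sim x}\pi(\sigma(x,y))\,v(y).
\]
If $G$ is finite, then the \emph{Galois cover} $B[\sigma]$ has vertex set $V\times G$, with $(x,a)$ joined to $(y,\sigma(y,x)a)$. Its new spectral radius is
\[
\rhonew_B(B[\sigma])=\max_\pi\|A_\pi\|,
\]
where $\pi$ ranges over the nontrivial irreducible representations of $G$.

\begin{definition}
We say that $B$ is \emph{$(d,C,s)$-admissible} if $s\ge C$ and $B$ is a connected simple graph, not a tree, with all degrees at most $d$, girth at least $C\log s$, and at most $e^s$ vertices.
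\end{definition}

Our first main result is the following.

\begin{theorem}\label{th:main}
For every $d\ge2$ and $\epsilon>0$ there is a $C$ for which the following holds. Let $B$ be $(d,C,s)$-admissible, and let $G$ be a symmetric group or a non-abelian finite simple group with $|G|\le\exp(e^s)$. Then
\[
\Prob\Bigl[\rhonew_B(B[\sigma])>\rho(\wh B)+\epsilon\Bigr]\le e^{-s}.
\]
\end{theorem}

For $G=S_n$ we may take $s=2\log n$, so girth of order $\log\log n$ suffices. The conclusion then applies simultaneously to the covers given by all transitive actions of $S_n$, such as the action on $k$-tuples of distinct points for every $k\le n$. When $B$ is $d$-regular, $\rho(\wh B)=2\sqrt{d-1}$.

Our second main result uses nothing about the group.

\begin{theorem}\label{th:one}
For every $d\ge2$ and $\epsilon>0$ there is a $C$ for which the following holds. Let $B$ be $(d,C,s)$-admissible, and let $\pi$ be a nontrivial irreducible representation of a compact group, of dimension at most $\exp(e^s)$. Then
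\[
\Prob\Bigl[\|A_\pi\|>\rho(\wh B)+\epsilon\Bigr]\le e^{-s}.
\]
\end{theorem}

Apart from the value of $C$, the hypotheses of this theorem cannot be relaxed.

\begin{theorem}\label{th:sharp}
For every $d\ge3$ there is a $c_d>0$ such that, for arbitrarily large $s$, both of the following exist:
\begin{enumerate}
\item a $d$-regular $B$ of girth at least $c_d\log s$, with at most $s$ vertices, and a nontrivial irreducible representation of a finite group, of dimension at most $\exp(e^s)$, for which $\|A_\pi\|=d$ with probability at least $3/4$;
\item a connected $d$-regular $B$ of girth at least $c_d\log s$, with at most $e^s$ vertices, for which the sign representation of $\{\pm1\}$ has $\|A_\pi\|\ge d-d/s\cdot 4$ with probability at least $3/4$.
\end{enumerate}
\end{theorem}

Paredes \cite{Pa} showed that for all $d\ge3$ and $\epsilon>0$ there are $d$-regular graphs with $\Theta(N)$ vertices and girth $\Omega(\log N)$, all of whose eigenvalues but one are at most $2\sqrt{d-1}+\epsilon$ in absolute value. Taking these as base graphs in Theorem~\ref{th:main}, we get nearly Ramanujan graphs with very few orbits.

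\begin{corollary}
For every $d\ge3$ and $\epsilon>0$ there is a $C$ such that every sufficiently large symmetric or non-abelian simple group, $G$, acts freely, with at most $(\log\log|G|)^C$ orbits, on the vertices of a $d$-regular graph all of whose eigenvalues but one are at most $2\sqrt{d-1}+\epsilon$ in absolute value.
\end{corollary}

\section{Historical Context and Motivation}

\subsection{Other Representations of the Symmetric Group}
Alon's conjecture \cite{Al} was proved by Friedman \cite{F08}, building on the trace method of Broder and Shamir \cite{BS}. Bordenave \cite{Bo} gave a second proof, and Huang, McKenzie, and Yau \cite{HMY} later found the limiting law of the second eigenvalue.

For a fixed base graph, Alon's bound was extended to the action on pairs in \cite{BC}, and to $k$-tuples with $k$ fixed by Chen, Garza-Vargas, Tropp, and van Handel \cite{CGTV}. Cassidy \cite{Ca} reached $k\le n^\alpha$ for a small $\alpha>0$, and hence representations of dimension up to $\exp(n^\alpha)$. His paper singles out the case $k=n$ as the motivating open problem. Theorem~\ref{th:main} reaches $k=n$, in fixed degree and with the optimal constant, at the price of a slowly growing base.

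\subsection{Covers with a Given Group}
The work closest to ours concerns abelian groups. Agarwal, Chandrasekaran, Kolla, and Madan \cite{ACKM} bounded the new eigenvalues of random cyclic covers up to a constant factor, for orders exponential in $|V|$. They also showed that much larger abelian covers cannot be expanders. Jeronimo, Mittal, O'Donnell, Paredes, and Tulsiani \cite{JMOPT}, extending \cite{MOP}, obtained the bound $2\sqrt{d-1}+\epsilon$ for abelian groups of order up to $\exp(|V|^\delta)$, and asked about other families of groups. Over base graphs of logarithmic girth, Theorem~\ref{th:main} allows simple groups of order $\exp(\exp(|V|^\delta))$.

The results for general groups that we know of, from Alon and Roichman \cite{AR} to the sharp estimates of Brailovskaya and van Handel \cite{BvH}, require a degree at least logarithmic in the dimension. In bounded degree there are spectral gaps, without the optimal constant, for groups of Lie type of bounded rank \cite{BGGT}. There are also one-sided Ramanujan covers for certain special representations \cite{HPS}.

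\subsection{Ideas Taken from Earlier Work}
The Bethe Hessian below is the matrix appearing in the weighted Ihara formula; see \cite{WF,SKZ,An}. Comparing a system with a ``cavity'' from which one random ingredient has been removed is a standard device of statistical physics. Lemma~\ref{le:count} is a weighted form of the walk count in \cite{MOP,JMOPT}. Lemma~\ref{le:fixed} follows the exposure arguments of \cite{BS,Eb}, and our use of the least dimension of a representation follows \cite{Go}.

\chapter{Precise Terminology and Overview of the Proof}\label{ch:terms}

\section{Precise Terminology}

We write $m=|E|$, $g$ for the girth of $B$, $\wh A$ for the adjacency operator of the universal cover $\wh B$, and $\rho=\rho(\wh B)=\|\wh A\|\ge1$. We may assume that $\epsilon\le1$. Since $\|A_\pi\|\le d$, we may also assume that $\rho+\epsilon\le d$. We fix the constants
\begin{equation}\label{eq:constants}
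b=\frac{2d}{\epsilon},\qquad \theta=\frac1{100\,d\,b^4},\qquad
\kappa_0=\frac{\theta}{6b^3},\qquad c=\frac{\kappa_0}{b}.
\end{equation}
Throughout Chapters~\ref{ch:terms}--\ref{ch:simple}, $B$ is $(d,C,s)$-admissible, where $C$ is sufficiently large in terms of $d$ and $\epsilon$. In particular $s$ is large, and $\log(2m)\le2s$.

By a \emph{path} we mean a non-backtracking walk, possibly of length zero. We let $\cP_\ell$ be the set of closed paths in $B$ of length at most $\ell$; their last edge is allowed to be the reverse of their first. Clearly $|\cP_\ell|\le|V|d^{\ell+1}$. The product of the labels along a path, $\gamma$, is denoted $\sigma(\gamma)$.

If $\wh X$ is a matrix indexed on the vertices of $\wh B$ and invariant under deck transformations, then $\wh X(\gamma)$ denotes its entry at the endpoints of a lift of $\gamma$. Suppose that we are given unitary operators $U(x,y)=U(y,x)^*$ on the directed edges, and let $U(\gamma)$ be their product along $\gamma$. If $\wh X$ has finite range, then its \emph{twist}, $X$, is the block matrix
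\[
X(x,y)=\sum_{\gamma\colon x\to y}\wh X(\gamma)\,U(\gamma),
\]
summed over the paths from $x$ to $y$. Twisting respects sums and products, since a step and its reverse cancel. We shall always take $U=\pi\circ\sigma$ or $U=-\pi\circ\sigma$, so the twist of $\wh A$ is $\pm A_\pi$.

\section{The Bethe Hessian}

Given weights $\tau_e\in[0,1)$, $e\in E$, their \emph{Bethe Hessian} is the operator on $\wh B$ given by
\[
(\wh H(\tau)v)(x)=v(x)+\sum_{e=\{x,y\}}\frac{\tau_e^2v(x)-\tau_ev(y)}{1-\tau_e^2}.
\]
Let $N_\tau(x,z)$ be the product of the weights along the path from $x$ to $z$. Then, entry by entry,
\begin{equation}\label{eq:inverse}
\wh H(\tau)N_\tau=I.
\end{equation}
Indeed, take $v=N_\tau(\cdot,z)$. A neighbour $y$ of $x$ that is farther from $z$ contributes zero to the sum above. If $x\ne z$, then the one neighbour nearer to $z$ contributes $-v(x)$.

For $\lambda>\rho$ let
\[
R_\lambda=(\lambda-\wh A)^{-1}=\sum_{j\ge0}\lambda^{-j-1}\wh A^j .
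\]

\begin{lemma}\label{le:tree}
Let $\rho+\epsilon\le\lambda\le d$, and let $\Gamma$ be the diagonal part of $R_\lambda$. The entries of $\Gamma$ on the diagonal lie in $[1/(2d),1/\epsilon]$, and there are weights $t_e\in(0,1-1/b]$ for which
\[
N_t=\Gamma^{-1/2}R_\lambda\Gamma^{-1/2},\qquad
\wh H(t)=\Gamma^{1/2}(\lambda-\wh A)\Gamma^{1/2}.
\]
For $F\subset E$, let $\wh H_F$ and $N_F$ be the matrices obtained by setting the weights outside $F$ to zero. Then both have spectrum in $[1/b,b]$, we have $\wh H_F^{-1}=N_F$, and for each $x$
\begin{equation}\label{eq:subcritical}
\sum_zN_F(x,z)^2\le b^2 .
\end{equation}
\end{lemma}

\begin{proof}
The spectrum of $R_\lambda$, and therefore its diagonal, lies in $[1/(2d),1/\epsilon]$. Hence $N=\Gamma^{-1/2}R_\lambda\Gamma^{-1/2}$ has spectrum in $[1/b,b]$ and unit diagonal. For $e=\{x,y\}$ put $t_e=N(x,y)$. The $2\times2$ principal submatrix on $e$ shows that $1-t_e\ge1/b$.

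If $y$ lies on the path from $x$ to $z$, then splitting walks at their first visit to $y$ gives
\[
R_\lambda(x,z)=R_\lambda(x,y)R_\lambda(y,z)/R_\lambda(y,y).
\]
So $N=N_t$, and \eqref{eq:inverse} gives the formula for $\wh H(t)$.

The matrix $N_F$ is the direct sum of the principal submatrices of $N$ on the components of the preimage of $F$. Hence its spectrum lies in $[1/b,b]$, and the remaining claims follow.
\end{proof}

Fix $\lambda$ as in the lemma, a representation $\pi$ of dimension $D$, and a sign in $U=\pm\pi\circ\sigma$. The twist of $\wh H_F$ is
\[
H_F=I+\sum_{e\in F}\Delta_e,\qquad
\Delta_e=\frac1{1-t_e^2}\begin{pmatrix}t_e^2&-t_eU(y,y')\\-t_eU(y',y)&t_e^2\end{pmatrix},
\]
where $\Delta_e$ acts on the coordinates at the endpoints $y,y'$ of $e$. Note that $\|\Delta_e\|=t_e/(1-t_e)\le b$, and that $H_F$ depends only on the labels of $F$. Our basic quantity is
\[
\delta_\pi(F,\kappa)=\frac1D\,\#\{\text{eigenvalues of $H_F$ in $[-\kappa,\kappa]$}\},
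\]
where eigenvalues are counted with multiplicity.

If $\delta_\pi(E,\kappa_0/2)=0$, then $\lambda\mp A_\pi=\Gamma^{-1/2}H_E\Gamma^{-1/2}$ has an inverse of norm less than $2/(\epsilon\kappa_0)$. So we fix a set of values of $\lambda$ that comes within $\epsilon\kappa_0/2$ of each point of $[\rho+\epsilon,d]$, and whose size is bounded in terms of $d$ and $\epsilon$. We call such a $\lambda$, together with a sign, a \emph{test}. We have shown that
\begin{equation}\label{eq:tests}
\delta_\pi(E,\kappa_0/2)=0\ \text{for all tests}
\quad\Longrightarrow\quad\|A_\pi\|\le\rho+\epsilon .
\end{equation}

\section{Overview of the Proof}

Let $v$ be nearly in the kernel of $H_F$. At each edge, $e$, we form from $v$ two ``cavity vectors,'' one at each endpoint. A calculation shows that if these were uncorrelated across every edge, then $v$ would vanish. On the other hand, large girth forces both vectors to lie close to a small subspace that is determined by $H_{F\setminus e}$, and so is independent of the label of $e$.

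By Schur's lemma, a subspace of relative dimension $\delta$ meets a random translate of itself, in the Hilbert--Schmidt sense, in relative dimension $\delta^2$. Hence $\delta_\pi(F,\kappa)$ is roughly at most the square of $\delta_\pi(F\setminus e,\kappa+\eta)$, where $\eta$ can be exponentially small in $g$.

The trace method, with walks of length a power of $s$, makes $\delta_\pi$ small enough for this recursion to start. After $O(s)$ steps we have $\delta_\pi<1/D$, which means that $\delta_\pi=0$.

The resulting failure probability is too large for a union bound over all representations of a large simple group. For groups of Lie type we improve it by a variance estimate. For symmetric groups we run the argument twice: the first run controls the action on tuples, and this supplies a much stronger starting point for the second.

\chapter{The Case of One Representation}\label{ch:one}

In this chapter we set
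\[
J=\lceil5s\rceil,\qquad \eta=\frac{\kappa_0}{2J},\qquad K=3\theta^{-2}m^{3/2}.
\]
We then have $J\le6s$ and $\log(4K)\le2s$.

\section{The Cavity Lemma}

The following lemma is deterministic. A maximum over the empty set is understood to be zero.

\begin{lemma}[Cavity Lemma]\label{le:cavity}
Fix a test, a set $F\subset E$, and $0<\kappa\le\kappa_0$. For each $e=\{y,y'\}\in F$ there is an orthogonal projection, $Q_e$, on $\cV$, determined by the labels of $F\setminus e$, such that
\[
\frac{\Tr Q_e}{D}\le2\,\delta_\pi(F\setminus e,\kappa+\eta)
\quad\text{and}\quad
\delta_\pi(F,\kappa)\le K\max_{e\in F}\frac{\|Q_eU(y,y')Q_e\|_{\mathrm{HS}}^2}{D}.
\]
\end{lemma}

\begin{proof}
Let $\Pi_e$ be the spectral projection of $H_{F\setminus e}$ for $[-\kappa-\eta,\kappa+\eta]$. Let $Q_e$ be the projection onto the span of the vectors $v(y)$ and $v(y')$, with $v$ in the range of $\Pi_e$. The first inequality is then clear.

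Put $\eta_0=\kappa_0/\sqrt m$. We cover $[-\kappa,\kappa]$ by at most $3\sqrt m$ intervals $[a-\eta_0,a+\eta_0]$ with $|a|\le\kappa$. Fix one of them, and let $Z$ be the corresponding spectral subspace of $H_F$. It suffices to show that
\begin{equation}\label{eq:window}
\dim Z\le\theta^{-2}\sum_{e\in F}\|Q_eU(y,y')Q_e\|_{\mathrm{HS}}^2 .
\end{equation}

\emph{Step 1: an approximate local inverse.}
Let $L=\lfloor(g-2)/2\rfloor$, and define the polynomials
\[
r(x)=\Bigl(1-\frac{x-a}{2b}\Bigr)^{L},\qquad p(x)=\frac{1-r(x)}{x-a}.
\]
Let $\omega=(1-1/(4b^2))^L$. Since $g\ge C\log s$, we have $\omega\le\theta\eta/(3b^2)$. On $[1/b,b]$ we have
\[
0\le r\le\omega,\qquad |p|\le2b,\qquad |p(x)-1/x|\le2b^2\kappa_0+2b\omega .
\]

Fix $e=\{y,y'\}\in F$, write $H'=H_{F\setminus e}$, and let $P$ be the projection onto the coordinates at $y$ and $y'$. In $F\setminus e$ there is no nontrivial closed path of length at most $2L$, and no path of such length from $y$ to $y'$. So if $q$ is a polynomial of degree at most $2L$, then $Pq(H')P$ is block diagonal, and its two blocks are scalars, equal to diagonal entries of $q(\wh H_{F\setminus e})$. We apply this to $r^2$, $p^2$, and $p$, recalling that $\wh H_{F\setminus e}^{-1}$ has unit diagonal. We get
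\begin{equation}\label{eq:local}
\|Pr(H')\|\le\omega,\qquad\|Pp(H')\|\le2b,\qquad
\|Pp(H')P-P\|\le2b^2\kappa_0+2b\omega .
\end{equation}

\emph{Step 2: the cavity vectors lie near the range of $Q_e$.}
For $v\in Z$ let $u=(H_F-a)v$, so that $\|u\|\le\eta_0\|v\|$. Let $f_e=(P+\Delta_e)v$. Writing $t=t_e$ and $U=U(y,y')$, its two coordinates are
\begin{equation}\label{eq:cavityvectors}
f_e(y)=\frac{v(y)-tUv(y')}{1-t^2},\qquad
f_e(y')=\frac{v(y')-tU^*v(y)}{1-t^2}.
\end{equation}
We have $(H'-a)v=u-\Delta_ev$ and $I=r(H')+p(H')(H'-a)$. Therefore
\[
f_e=Pr(H')v+Pp(H')u+\bigl(P-Pp(H')P\bigr)\Delta_ev .
\]
By the definition of $\Pi_e$,
\[
\|(I-\Pi_e)v\|\le\eta^{-1}\|(H'-a)v\|\le\eta^{-1}\bigl(\eta_0\|v\|+b\|Pv\|\bigr).
\]
Combining these with \eqref{eq:local} and \eqref{eq:constants}, we find that
\begin{align*}
\|f_e-Pr(H')\Pi_ev\|
&\le\Bigl(\frac{b\omega}{\eta}+2b^3\kappa_0+2b^2\omega\Bigr)\|Pv\|
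+\Bigl(\frac\omega\eta+2b\Bigr)\eta_0\|v\|\\
&\le\theta z_e,\qquad\text{where}\quad z_e=\|Pv\|+\|v\|/\sqrt m .
\end{align*}
Since $r(H')$ commutes with $\Pi_e$, both coordinates of $Pr(H')\Pi_ev$ lie in the range of $Q_e$. Hence
\begin{equation}\label{eq:near}
\|(I-Q_e)f_e(y)\|\le\theta z_e,\qquad\|(I-Q_e)f_e(y')\|\le\theta z_e .
\end{equation}
We also note that $\|f_e\|\le2bz_e$ and $\sum_{e\in F}z_e^2\le4d\|v\|^2$.

\emph{Step 3: a vector without correlations.}
Let $X_e\subset\cV$ be spanned by the right singular vectors of $Q_eUQ_e$ with singular value greater than $\theta$. Then $\dim X_e\le\theta^{-2}\|Q_eUQ_e\|_{\mathrm{HS}}^2$.

Assume that \eqref{eq:window} fails. As $f_e(y')$ is linear in $v$, there is a nonzero $v\in Z$ with $f_e(y')\perp X_e$ for all $e\in F$. Put $\xi_e=\re\langle f_e(y),Uf_e(y')\rangle$. By \eqref{eq:near},
\[
|\xi_e|\le\theta\|f_e\|^2+2\theta z_e\|f_e\|\le8b^2\theta z_e^2,
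\]
and so
\begin{equation}\label{eq:smallcorr}
\sum_{e\in F}|\xi_e|\le32\,d\,b^2\theta\,\|v\|^2 .
\end{equation}

\emph{Step 4: such a vector vanishes.}
Let $h(y)=\|v(y)\|^2$ and $\mu_e=\re\langle v(y),Uv(y')\rangle$. From \eqref{eq:cavityvectors},
\[
(1-t^2)^2\xi_e=(1+t^2)\mu_e-t\bigl(h(y)+h(y')\bigr).
\]
We solve this for $\mu_e$, and substitute the result into
\[
\re\langle v(y),(H_Fv)(y)\rangle=h(y)+\sum_{e=\{y,y'\}\in F}\frac{t_e^2h(y)-t_e\mu_e}{1-t_e^2}.
\]
This gives
\begin{equation}\label{eq:squared}
\re\langle v(y),(H_Fv)(y)\rangle=(Sh)(y)-\sum_{e\in F,\ e\ni y}\frac{t_e(1-t_e^2)}{1+t_e^2}\,\xi_e,
\end{equation}
where
\[
(Sh)(y)=h(y)+\sum_{e=\{y,y'\}\in F}\frac{t_e^4h(y)-t_e^2h(y')}{1-t_e^4}.
\]
In other words, $S$ is the untwisted Bethe Hessian of the \emph{squared} weights. Since $\|H_Fv\|\le2\kappa_0\|v\|$, equations \eqref{eq:smallcorr} and \eqref{eq:squared} give
\[
\|Sh\|_1\le(2\kappa_0+64\,d\,b^2\theta)\|v\|^2<b^{-2}\|v\|^2 .
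\]

Now let $\varphi(y)=\sum_zN_F(\wh y,z)^2$, where $\wh y$ is any lift of $y$. By \eqref{eq:subcritical}, $0\le\varphi\le b^2$. Summing \eqref{eq:inverse}, for the squared weights, over its second index shows that $S\varphi$ is the constant function $1$. As $S$ is symmetric,
\[
\|v\|^2=\langle S\varphi,h\rangle=\langle\varphi,Sh\rangle\le b^2\|Sh\|_1<\|v\|^2 .
\]
This contradiction proves \eqref{eq:window}.
\end{proof}

\section{Iterating the Cavity Lemma}

Let $D_0$ be the least dimension of a nontrivial irreducible representation of $G$.

\begin{lemma}\label{le:schur}
Let $\pi$ be irreducible, of dimension $D$, and let $Q$ be a projection with $q=\Tr Q/D\le1/4$. For a Haar distributed $a\in G$, let $T=\|Q\pi(a)Q\|_{\mathrm{HS}}^2/D$. Then $T\le q$, and
\[
\Prob\bigl[T>q^{3/2}\bigr]\le\min\bigl\{q^{1/2},(4/D_0)^{1/3}\bigr\}.
\]
\end{lemma}

\begin{proof}
We may assume that $q>0$. Clearly $T\le q$. Give the operators on $\cV$ the inner product $\Tr(X^*Y)/D$, and write $Q=qI+Q_0$. Then $\|Q_0\|^2\le q$, and
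\[
T=q^2+\langle Q_0,\pi(a)Q_0\pi(a)^*\rangle .
\]
By Schur's lemma, conjugation has no nonzero invariant vector among the traceless operators. Hence $\EE\,T=q^2$, and the Schur orthogonality relations bound the variance of $T$ by $\|Q_0\|^4/D_0\le q^2/D_0$.

So Markov's inequality bounds our probability by $q^{1/2}$, and Chebyshev's bounds it by $4/(D_0q)$. The cube of the smaller of these is at most $q\cdot4/(D_0q)$.
\end{proof}

For a real $\nu>0$, let $\cE_\pi(\nu)$ be the event that $\delta_\pi(F,\kappa_0)\le\nu$ for all tests and all $F$ with $|E\setminus F|\le J$.

\begin{proposition}\label{pr:iterate}
Let $\pi$ be irreducible, of dimension $D\le\exp(e^s)$, and let $\nu\le e^{-s^2}$. Then
\[
\Prob\bigl[\cE_\pi(\nu)\text{ and }\|A_\pi\|>\rho+\epsilon\bigr]\le e^{13s^2}\beta^s,
\qquad\beta=\min\bigl\{(2\nu)^{1/2},(4/D_0)^{1/3}\bigr\}.
\]
\end{proposition}

\begin{proof}
Fix a test and a sequence of distinct edges $e_1,\ldots,e_J$. Put
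\[
F_i=E\setminus\{e_1,\ldots,e_i\},\qquad\delta_i=\delta_\pi(F_i,\kappa_0/2+i\eta).
\]
Let $Q_i$ be the projection that Lemma~\ref{le:cavity} attaches to the edge $e_i$, for the set $F_{i-1}$ and $\kappa=\kappa_0/2+(i-1)\eta$. Let
\[
q_i=\Tr Q_i/D\le2\delta_i,\qquad T_i=\|Q_iU(e_i)Q_i\|_{\mathrm{HS}}^2/D\le q_i .
\]
We call step $i$ \emph{slow} if $q_i\le2\nu$ and $T_i>q_i^{3/2}$.

This event is determined by the labels of $F_{i-1}$. Given the labels of $F_i$, it has probability at most $\beta$, by Lemma~\ref{le:schur}. Revealing the labels of $e_J,\ldots,e_1$ in this order, we see that any given $\lceil s\rceil$ steps are all slow with probability at most $\beta^s$. The number of choices of a test, a sequence, and a set of steps is at most $e^{13s^2}$. So, outside an event of probability $e^{13s^2}\beta^s$, no sequence has more than $s$ slow steps for any test.

Assume that this is so, that $\cE_\pi(\nu)$ holds, and that $\|A_\pi\|>\rho+\epsilon$. By \eqref{eq:tests}, some test has $\delta_0>0$. Applying Lemma~\ref{le:cavity} repeatedly, we choose $e_1,\ldots,e_J$ with
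\[
0<\delta_{i-1}\le KT_i\qquad(i=1,\ldots,J).
\]
The process can always continue, since $T_i>0$ implies $\delta_i>0$.

Let $y_i=\log(1/\delta_i)$. As $\cE_\pi(\nu)$ holds, we have $y_i\ge s^2$ and $q_i\le2\nu$ for all $i$. At a slow step, $\delta_{i-1}\le2K\delta_i$, and so $y_{i-1}\ge0.99\,y_i$. At any other step, $\delta_{i-1}\le K(2\delta_i)^{3/2}$, and so $y_{i-1}\ge1.4\,y_i$. It follows that
\[
y_0\ge(1.4)^{4s}(0.99)^s\,y_J>e^s\ge\log D .
\]
Hence $0<D\delta_0<1$, which is absurd since $D\delta_0$ is an integer.
\end{proof}

\section{Walk Sums}

We now estimate $\delta_\pi$ by the trace method. Put $\lambda'=\rho+\epsilon/2$, and give a path $\gamma$ the \emph{weight}
\[
w(\gamma)=R_{\lambda'}(\gamma).
\]
Lemma~\ref{le:tree}, with $\epsilon/2$ in place of $\epsilon$, gives numbers $t'_e\in(0,1)$ for which
\begin{equation}\label{eq:weight}
w(\gamma)\le b\prod_{e\in\gamma}t'_e,\qquad
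\sum_{\gamma\text{ from }x}\ \prod_{e\in\gamma}(t'_e)^2\le4b^2 .
\end{equation}
Here the products count edges with multiplicity, and the sum is over all paths starting at a given vertex $x$. We write $\chi_\pi(\gamma)=\Tr\pi(\sigma(\gamma))/D$ for the normalized character.

\begin{lemma}\label{le:walksum}
For each test, $F\subset E$, and even $\ell$, there are real numbers $a(\gamma)$, independent of $\pi$ and $\sigma$, with $|a(\gamma)|\le2db\,w(\gamma)$, such that for every unitary representation $\pi$
\[
\delta_\pi(F,\kappa_0)\le e^{-c\ell}\sum_{\gamma\in\cP_\ell}a(\gamma)\re\chi_\pi(\gamma).
\]
\end{lemma}

\begin{proof}
The matrix $\wh M=I-\wh H_F/b$ has non-negative entries, and norm at most $1-b^{-2}$. An eigenvalue of $H_F$ in $[-\kappa_0,\kappa_0]$ gives an eigenvalue of the twist, $M$, that is at least $1-c$. Hence
\[
\delta_\pi(F,\kappa_0)\le(1-c)^{-\ell}\,\frac{\Tr M^\ell}{D}
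=(1-c)^{-\ell}\sum_{\gamma\in\cP_\ell}(\pm1)^{|\gamma|}\,\wh M^\ell(\gamma)\re\chi_\pi(\gamma).
\]
We take $a(\gamma)=(\pm1)^{|\gamma|}(1-2c)^{-\ell}\wh M^\ell(\gamma)$, and note that $(1-2c)/(1-c)\le e^{-c}$.

It remains to bound $a(\gamma)$. The following inequalities hold entry by entry:
\begin{align*}
(1-2c)^{-\ell}\wh M^\ell&\le(1-2c-\wh M)^{-1}=b\,(\wh H_F-2\kappa_0)^{-1}
=b\sum_{j\ge0}(2\kappa_0)^jN_F^{j+1}\\
&\le b\,(\wh H_E-2\kappa_0)^{-1}
=b\,\Gamma^{-1/2}\bigl(\lambda-2\kappa_0\Gamma^{-1}-\wh A\bigr)^{-1}\Gamma^{-1/2}
\le2db\,R_{\lambda'} .
\end{align*}
The second line uses $0\le N_F\le N_E$. In the last step we expand the inverse as a sum over walks, and use $\Gamma^{-1}\le2d$ and $\lambda-4d\kappa_0\ge\lambda'$.
\end{proof}

Call a closed path \emph{doubled} if it traverses no edge exactly once. If $\gamma$ is not doubled, then $\sigma(\gamma)$ is Haar distributed. So for $\pi$ nontrivial and irreducible,
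\begin{equation}\label{eq:singleton}
\EE\,\chi_\pi(\gamma)=0,\qquad\EE\,|\chi_\pi(\gamma)|^2=D^{-2}.
\end{equation}

\begin{lemma}\label{le:count}
For $\ell=2\lceil s^3\rceil$, the doubled paths in $\cP_\ell$ have total weight at most $e^{c\ell/4}$.
\end{lemma}

\begin{proof}
Let $h=\lfloor(g-1)/2\rfloor$. By taking $C$ large we can make $(\log\ell)/h$ as small as we wish. The paths of length zero contribute at most $b|V|$.

Let $\gamma$ be a nontrivial doubled path based at $x$, and let $Y$ be the subgraph it traces out. Then $Y$ is connected, contains a cycle, and has at most $\ell$ vertices, all of which except possibly $x$ have degree at least two. By \eqref{eq:weight},
\[
w(\gamma)\le b\prod_{e\in Y}(t'_e)^2 .
\]
The Moore bound for irregular graphs \cite{AHL} says that a graph of average degree $\bar d\ge2$ and girth greater than $2h$ has at least $(\bar d-1)^h$ vertices. So $Y$ has $\bar d-2\le\ell^{1/h}-1\le2(\log\ell)/h$. Hence its cycle rank is at most
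\[
k=1+\ell(\log\ell)/h .
\]

We first sum over $Y$, with $x$ fixed. Take a spanning tree of $Y$, and attach each remaining edge as a pendant edge at one of its endpoints. We get a tree, rooted at $x$, that maps onto $Y$ using each edge once, and that has at most $2k$ leaves other than the root. Suppressing its non-root vertices of degree two leaves a rooted tree with $j\le4k$ edges, each of which stands for a path in $B$. There are at most $4^j$ plane rooted trees with $j$ edges. Summing over the $j$ paths by \eqref{eq:weight}, from the leaves towards the root, we get
\[
\sum_Y\prod_{e\in Y}(t'_e)^2\le\sum_{j\le4k}(16b^2)^j\le2(16b^2)^{4k}.
\]

A path of length at most $h$ is determined by its endpoints. So, given $Y$ and $x$, the path $\gamma$ is determined by its length and its position at every $h$-th step, which leaves at most $(\ell+1)\ell^{\ell/h+1}$ possibilities. The total weight is therefore at most
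\[
b|V|\Bigl(1+2(16b^2)^{4k}(\ell+1)\ell^{\ell/h+1}\Bigr).
\]
As $|V|\le e^s$, this is at most $e^{c\ell/4}$ when $C$ is large.
\end{proof}

\section{Proof of Theorem~\ref{th:one}}

Let $\ell=2\lceil s^3\rceil$ and $\nu=e^{-c\ell/4}$, so that $\nu\le e^{-s^2}$. By Lemmas~\ref{le:walksum} and~\ref{le:count} and \eqref{eq:singleton}, for each test and each $F$,
\[
\EE\,\delta_\pi(F,\kappa_0)\le2db\,e^{-3c\ell/4}\le\nu^2 .
\]
There are at most $e^{13s^2}$ choices of a test and a set $F$ with $|E\setminus F|\le J$. So, by Markov's inequality, $\cE_\pi(\nu)$ fails with probability at most $e^{13s^2}\nu$. Proposition~\ref{pr:iterate} now gives
\[
\Prob\bigl[\|A_\pi\|>\rho+\epsilon\bigr]\le e^{13s^2}\bigl(\nu+(2\nu)^{s/2}\bigr)\le e^{-s}.
\]
\qed

\chapter{Simple and Symmetric Groups}\label{ch:simple}

In this chapter we prove Theorem~\ref{th:main}. We call a nontrivial irreducible representation, $\pi$, \emph{bad} if $\|A_\pi\|>\rho+\epsilon$, and write $D_\pi$ for its dimension.

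\section{Preliminaries}

We use the classification of finite simple groups, and three published facts. In them $C_0$ is an absolute constant.
\begin{enumerate}
\item[(A)] For every non-abelian finite simple group, $\sum_\pi D_\pi^{-3/2}\le C_0$, summed over the irreducible representations \cite[Theorem~1.1]{LS}. By restriction to $A_n$, the same holds for $S_n$.
\item[(B)] A finite simple group of Lie type has at most $D_0^{C_0}$ irreducible representations. Indeed, for untwisted rank $r$ over a field of $q$ elements, there are at most $(6q)^r$ of them \cite{LP}, while $\log D_0$ is at least an absolute constant times $r\log q$ \cite{LaSe}.
\item[(C)] For each $\alpha\in(0,1)$ and all sufficiently large $n$, if $a\in S_n$ has at most $n^{1-\alpha}$ fixed points, then every irreducible representation of $S_n$ satisfies $|\Tr\pi(a)|\le D_\pi^{1-\alpha/3}$ \cite[Theorems~1.1 and~1.3]{LaSh}.
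\end{enumerate}

After enlarging $C$, we may apply Theorem~\ref{th:one} with $s^{11}$ in place of $s$. The union bound then gives the following.

\begin{lemma}\label{le:few}
Any given family of at most $\exp(s^{11}/2)$ representations contains a bad one with probability at most $e^{-s^2}$.
\end{lemma}

This disposes of any finite list of groups, and in particular of the sporadic groups.

\section{Groups of Lie Type}

If $\log D_0\le s^4$, then (B) and Lemma~\ref{le:few} suffice. So assume that $\log D_0>s^4$, and let $\ell=2\lceil s^3\rceil$.

Consider the event that $|\chi_\pi(\gamma)|\le D_0^{-1/8}$ for every nontrivial irreducible $\pi$ and every $\gamma\in\cP_\ell$ that is not doubled. By \eqref{eq:singleton} and (A), it fails with probability at most
\[
|V|d^{\ell+1}D_0^{1/4}\sum_{\pi\ne1}D_\pi^{-2}\le C_0|V|d^{\ell+1}D_0^{-1/4}\le e^{-s^2}.
\]
When it holds, Lemmas~\ref{le:walksum} and~\ref{le:count} show that for all such $\pi$, all tests, and all $F$,
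\[
\delta_\pi(F,\kappa_0)\le2db\,e^{-c\ell}\bigl(e^{c\ell/4}+b|V|d^{\ell+1}D_0^{-1/8}\bigr)\le e^{-s^2}.
\]
So $\cE_\pi(e^{-s^2})$ holds for all such $\pi$. By Proposition~\ref{pr:iterate} and (B), the probability of a bad representation is at most
\[
e^{-s^2}+D_0^{C_0}e^{13s^2}(4/D_0)^{s/3}\le e^{-s}.
\]

\section{Symmetric and Alternating Groups}

Let $G$ be $S_n$ or $A_n$. Since $n$ has at most $e^{3\sqrt n}$ partitions, $G$ has at most $2e^{3\sqrt n}$ irreducible representations. By Lemma~\ref{le:few} we may therefore assume that $n>s^{20}$. In particular $n$ is large, and $\log n\le\log\log|G|\le s$.

Call $\pi$ \emph{large} if $\log D_\pi>s^4$. By (A), the other irreducible representations are few enough for Lemma~\ref{le:few} to apply to them.

\subsection{Paths with Many Fixed Points}
We first fix a constant $C_1=C_1(d,\epsilon)$ such that for all $\ell\ge1$ and $\gamma\in\cP_\ell$,
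\begin{equation}\label{eq:truncate}
w(\gamma)\le2\sum_{j\le C_1\ell}(\lambda')^{-j-1}\wh A^j(\gamma).
\end{equation}
This is possible because $w(\gamma)\ge d^{-\ell-1}$, while the $j$-th term of the series for $w(\gamma)$ is at most $(\rho/\lambda')^j\le(1-\epsilon/(2d))^j$. We set
\[
C_2=3C_1\log d,\qquad\alpha=\min\{0.01,\ c/(4C_2)\}.
\]
Let $\fix(\gamma)$ be the number of fixed points of $\sigma(\gamma)$, and let $W(\ell)$ be the total weight of those $\gamma\in\cP_\ell$ with $\fix(\gamma)>n^{1-\alpha}$.

\begin{definition}
We say that $\sigma$ is \emph{$L$-sparse} if $W(\ell)\le e^{c\ell/2}$ for every even $\ell$ with $s^3\le\ell\le L$.
\end{definition}

\begin{lemma}\label{le:sparse}
Let $L\ge s^4$, and let $\mathcal F$ be a family of large irreducible representations of $G$. The probability that $\sigma$ is $L$-sparse and $\mathcal F$ contains a bad representation is at most $e^{-s^3}+|\mathcal F|e^{-L}$.
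\end{lemma}

\begin{proof}
Fix $\pi\in\mathcal F$, of dimension $D$. Let $\ell$ be the largest even integer not exceeding $L$ or $\alpha\log D/(4\log d)$; then $\ell\ge s^3$.

Now $\pi$ is contained in an irreducible representation, $\tilde\pi$, of $S_n$, whose dimension is $D$ or $2D$. Hence $\delta_\pi\le2\delta_{\tilde\pi}$. If $\sigma$ is $L$-sparse, then Lemma~\ref{le:walksum} and (C), applied to $\tilde\pi$, show that for all tests and all $F$,
\[
\delta_\pi(F,\kappa_0)\le4db\,e^{-c\ell}\bigl(W(\ell)+b|V|d^{\ell+1}D^{-\alpha/3}\bigr)\le e^{-c\ell/4}.
\]
By Proposition~\ref{pr:iterate}, the probability that $\sigma$ is $L$-sparse and $\pi$ is bad is at most
\[
e^{13s^2}\bigl(2e^{-c\ell/4}\bigr)^{s/2}\le e^{-c\ell s/10}\le e^{-L}+D^{-2}.
\]
By (A), the sum of $D^{-2}$ over all large representations is at most $C_0e^{-s^4/2}\le e^{-s^3}$.
\end{proof}

\subsection{The First Run}

\begin{lemma}\label{le:fixed}
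With probability at least $1-e^{-s^3}$, the labelling $\sigma$ is $n^{0.3}$-sparse.
\end{lemma}

\begin{proof}
Fix a nontrivial closed path $\gamma$, based at $x$, of length $\ell\le n^{0.3}$, and let $k=\lfloor n^{0.31}\rfloor$. The labels define a cover of $B$ of degree $n$, and $\fix(\gamma)$ is the number of closed lifts of $\gamma$ to this cover.

We perform $k$ trials. In each we choose, uniformly, a vertex over $x$ that meets no edge revealed so far. We then follow the lift of $\gamma$ from it, revealing edges as needed. The trial \emph{succeeds} if the lift is closed. In all, at most $k\ell$ edges are revealed and at most $2k\ell$ vertices are visited.

Since $\gamma$ does not backtrack, a trial can succeed only if some newly revealed edge ends at a vertex already visited. For both $S_n$ and $A_n$, the end of a newly revealed edge is uniform among at least $n/2$ vertices. So, given the past, a trial succeeds with probability at most $4k\ell^2/n\le4n^{-0.09}$.

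On the other hand, fix any labelling with $\fix(\gamma)>n^{0.99}$. Given the earlier trials, each trial then succeeds with probability at least $(n^{0.99}-2k\ell)/n\ge n^{-0.01}/2$. Comparing the two estimates for the probability that all trials succeed, we get
\[
\Prob\bigl[\fix(\gamma)>n^{0.99}\bigr]\le(8n^{-0.08})^k\le\exp(-n^{0.31}).
\]
We sum this over the at most $|V|d^{\,n^{0.3}+1}$ choices of $\gamma$. Outside an event of probability $e^{-s^3}$, only paths of length zero contribute to $W(\ell)$ for $\ell\le n^{0.3}$. In this case $W(\ell)\le b|V|$, which is at most $e^{c\ell/2}$ for $\ell\ge s^3$.
\end{proof}

Let $k_1=\lfloor n^{0.52}\rfloor$. Let $\mathcal F_1$ consist of the nontrivial irreducible representations of $G$ that occur in its action on $\{1,\ldots,n\}^k$ for some $k\le k_1$. They come from partitions whose first part is at least $n-k_1$, and so $|\mathcal F_1|\le\exp(4n^{0.26})$.

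By Lemmas~\ref{le:few}, \ref{le:sparse}, and~\ref{le:fixed}, $\mathcal F_1$ contains a bad representation with probability at most $2e^{-s^2}$. Since $\epsilon$ was arbitrary, we may apply this with $\epsilon/2$. Thus, after enlarging $C$, with probability at least $1-2e^{-s^2}$ we have
\begin{equation}\label{eq:firstrun}
\|A_\pi\|\le\lambda'\qquad\text{for all }\pi\in\mathcal F_1 .
\end{equation}

\subsection{The Second Run}

\begin{lemma}\label{le:second}
If \eqref{eq:firstrun} holds, then $\sigma$ is $n^{0.51}$-sparse.
\end{lemma}

\begin{proof}
Let $s^3\le\ell\le n^{0.51}$ and $k=\lceil C_2\ell/\log n\rceil$, so that $k\le k_1$. The action of $G$ on $\{1,\ldots,n\}^k$ has character $\fix^k$, and has at most $k^k$ orbits. Taking the trace of the $j$-th power of the corresponding adjacency matrix, and using \eqref{eq:firstrun}, we get
\[
\sum_{\gamma}\wh A^j(\gamma)\Bigl(\frac{\fix(\gamma)}{n}\Bigr)^k\le|V|\Bigl((\lambda')^j+(k/n)^kd^j\Bigr),
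\]
where the sum is over all closed paths. For $j\le C_1\ell$ we have
\[
(k/n)^kd^j\le n^{-0.48k}d^{C_1\ell}\le1 .
\]
All terms in the sum are non-negative, so \eqref{eq:truncate} yields
\[
W(\ell)\le n^{\alpha k}\sum_{\gamma\in\cP_\ell}w(\gamma)\Bigl(\frac{\fix(\gamma)}{n}\Bigr)^k
\le4\,n^{\alpha k}\,|V|\,(C_1\ell+1).
\]
Finally, $n^{\alpha k}\le n\,e^{\alpha C_2\ell}\le e^se^{c\ell/4}$ and $|V|\le e^s$. Hence $W(\ell)\le e^{c\ell/2}$.
\end{proof}

We now apply Lemma~\ref{le:sparse} with $L=n^{0.51}$ to the family of all large representations, and Lemma~\ref{le:few} to the others. The probability that $G$ has a bad representation is at most
\[
2e^{-s^2}+e^{-s^3}+2\exp\bigl(3\sqrt n-n^{0.51}\bigr)+e^{-s^2}\le e^{-s}.
\]
This completes the proof of Theorem~\ref{th:main}.\qed

\chapter{Limitations and Further Directions}\label{ch:further}

\section{Proof of Theorem~\ref{th:sharp}}

By a theorem of Erd\H os and Sachs \cite{ES}, for each $g\ge3$ there is a connected $d$-regular graph, $B$, of girth at least $g$ and with $m\le2d^{g+1}$ edges. We take $s=2m=d|V|$, so that $g\ge c_d\log s$.

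For (1), let $M=m2^m+m+1$ and $\Omega=(\mathbb Z/2\mathbb Z)^M$. Let $G=\{\pm1\}\wr\Omega$, and let $\pi$ be its signed permutation representation on $\mathbb C^\Omega$. This is irreducible, and its dimension is $2^M\le\exp(e^s)$.

The operator $A_\pi$ is the adjacency matrix of an $\Omega$-cover of $B$, with independent uniform signs on its edges. The labels generate a subgroup of $\Omega$ of order at most $2^m$. So this cover is a disjoint union of at least $2^{M-m}$ covers of $B$, each with at most $m2^m$ edges. With probability at least $1-e^{-2}$, one of these carries only positive signs, and then $d$ is an eigenvalue of $A_\pi$.

For (2), choose an edge, $e$, lying on a cycle of $B$. Form the connected cyclic cover of degree $2^{m+1}$ in which only $e$ has a nontrivial label. Its girth is at least $g$, it has at most $e^s$ vertices, and it contains $2^{m+1}$ disjoint copies of $B\setminus e$. Under a random signing, with probability at least $1-e^{-2}$, one of these copies carries only positive signs. The indicator function of this copy has Rayleigh quotient $d-2/|V|=d-2d/s$, which proves the claim.\qed

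\section{Remarks for Future Directions}

The central open question is whether, for $G=S_n$, one can keep $B$ fixed as $n$ tends to infinity. Theorem~\ref{th:sharp} shows that an answer must use more than irreducibility. In our proof the symmetric group itself enters only through the starting estimate and the union bound. A starting estimate of the form $\delta_\pi\le D_\pi^{-c}$, valid for all large representations, would reduce the number of cavity steps to a constant. The error, $\epsilon$, would then depend on the girth of $B$ alone.

Even this would leave open the case of Cayley graphs of fixed degree. There each edge of the base carries a fixed proportion of the operator, and deleting it is no longer a small perturbation.

Finally, Theorem~\ref{th:one} and the union bound give Alon's bound for any finite group with at most $e^s$ conjugacy classes and order at most $\exp(e^s)$. It would be interesting to know whether the first condition can be replaced, for all finite groups, by a bound such as (A) on the number of representations of small dimension.

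\backmatter
\end{document}
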